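\documentclass[a4paper]{article}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title{A characterization of $Q$-polynomial association schemes among Euclidean sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\renewcommand{\thefootnote}{\fnsymbol{footnote}}
\footnote[0]{2020 Mathematics Subject Classification: 05E30 (05C50, 52C10).}

\begin{abstract}
We bound the least eigenvalue of the nearest-neighbour graph of a finite
Euclidean set, assuming only that this graph is $1$-walk-regular. When the graph
is connected, the bound is attained exactly by the spherical embeddings of
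$Q$-polynomial association schemes. It follows that one of the equations of
Kurihara and Nozaki forces both the association scheme axioms and the
$Q$-polynomial property. We also show that no other of their equations can play
this role.
\end{abstract}

\textbf{Key words}: $Q$-polynomial association scheme, $s$-distance set,
least eigenvalue, walk-regular graph.

\section{Introduction}

Let $X$ be a finite set, and let $R_0,R_1,\ldots,R_d$ be nonempty symmetric
relations that partition $X\times X$, with $R_0$ the diagonal. We call
$\{R_i\}_{i=0}^d$ a {\it symmetric partition} and write $A_i$ for the adjacency
matrix of $R_i$. The pair $\mathfrak{X}=(X,\{R_i\}_{i=0}^d)$ is a {\it symmetric
association scheme} of class $d$ if the real span of $A_0,\ldots,A_d$ is closed
under matrix multiplication. This span, the {\it Bose--Mesner algebra}, then has a
basis of primitive idempotents $E_0=|X|^{-1}J,E_1,\ldots,E_d$, where $J$ is the
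all-ones matrix. As in \cite{BI}, we define $p_i(j)$, $q_i(j)$ and $q_{ij}^k$ by
\[
A_i=\sum_{j=0}^d p_i(j)E_j,\qquad
E_i=\frac1{|X|}\sum_{j=0}^d q_i(j)A_j,\qquad
E_i\circ E_j=\frac1{|X|}\sum_{k=0}^d q_{ij}^kE_k,
\]
where $\circ$ is the Hadamard product. Put $k_i=p_i(0)$, $m_i=q_i(0)$ and
$\theta_i^\ast=q_1(i)$.

The ordering $\{E_i\}_{i=0}^d$ is {\it $Q$-polynomial} if the matrix
$(q_{1j}^k)_{j,k=0}^d$ is irreducible tridiagonal. Equivalently, each $E_i$ is a
polynomial of degree $i$ in $E_1$ under the Hadamard product. If such an ordering
begins with $E_0,E_1$, then $\mathfrak{X}$ is {\it $Q$-polynomial with respect to
$E_1$}, and in that case the $\theta_i^\ast$ are distinct. The columns of $E_1$
form the {\it spherical embedding} of $\mathfrak{X}$ with respect to $E_1$.

We always label the relations so that
$\theta_0^\ast\ge\theta_1^\ast\ge\cdots\ge\theta_d^\ast$. Whenever the
denominators are nonzero, put
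\begin{equation}\label{eq:Ki}
K_i=\prod_{\substack{j=1\\ j\ne i}}^d
\frac{\theta_0^\ast-\theta_j^\ast}{\theta_i^\ast-\theta_j^\ast}
\qquad(1\le i\le d).
\end{equation}
Our starting point is the following result.

\begin{theorem}[Kurihara--Nozaki \cite{KN}]\label{thm:KN}
Let $\mathfrak{X}$ be a symmetric association scheme of class $d\ge2$ with
distinct $\theta_0^\ast,\ldots,\theta_d^\ast$. Then $\mathfrak{X}$ is
$Q$-polynomial with respect to $E_1$ if and only if some $l\ge2$ satisfies
$K_i=-p_i(l)$ for all $i\in\{1,\ldots,d\}$. In that case $E_l$ is the last
idempotent of the $Q$-polynomial ordering.
\end{theorem}

We extend this theorem to point sets that are not assumed to carry an association
scheme, or even to lie on a sphere. Let $X\subset\mathbb{R}^m$ be finite, with
squared distances $0=\delta_0<\delta_1<\cdots<\delta_s$. The {\it
nearest-neighbour graph} $\Gamma$ of $X$ joins the pairs at squared distance
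$\delta_1$. Let $A$ be its adjacency matrix and $\lambda_{\min}$ its least
eigenvalue. The {\it walk vector}
\[
w(x,y)=\bigl((A^h)_{xy}\bigr)_{h\ge0}
\]
lists the numbers of walks of each length from $x$ to $y$. The graph $\Gamma$ is
{\it $1$-walk-regular} \cite{DFG} if $w$ is constant on the diagonal and constant
on the edges. Every arc-transitive graph has this property, as does every relation
of a symmetric association scheme. Let $W_i$ be the span of the vectors $w(x,y)$
with $\|x-y\|^2\le\delta_i$, let $W_{-1}=0$, and put
\[
\mu_i=\dim W_i-\dim W_{i-1}\qquad(0\le i\le s).
\]
Thus $\mu_i\le1$ if all pairs at squared distance $\delta_i$ have the same walk
vector. Two sets are {\it similar} if some bijection between them multiplies all
distances by one constant.

\begin{theorem}\label{main}
Let $X\subset\mathbb{R}^m$ be a finite set with $s\ge2$ nonzero distances, and
suppose that its nearest-neighbour graph $\Gamma$ is $1$-walk-regular. Then
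\begin{equation}\label{eq:main}
\lambda_{\min}\ge-K,\qquad\text{where}\qquad
K=\prod_{i=2}^s\left(\frac{\delta_i}{\delta_i-\delta_1}\right)^{\mu_i}.
\end{equation}
Furthermore, the following are equivalent.
\begin{enumerate}
\item $X$ is similar to the spherical embedding, with respect to $E_1$, of an
association scheme that is $Q$-polynomial with respect to $E_1$.
\item $\Gamma$ is connected and $\lambda_{\min}=-K$.
\end{enumerate}
If these conditions hold, then the relations of the scheme are the distance
relations of $X$, and $\mu_i=1$ for every $i$.
\end{theorem}

In the notation of Theorem \ref{thm:KN}, this gives the following statement.

\begin{theorem}\label{main2}
Let $\{R_i\}_{i=0}^d$ be a symmetric partition with $d\ge2$ such that every power
of $A_1$ is a linear combination of $A_0,\ldots,A_d$. Let
$G=\sum_{i=0}^d\theta_i^\ast A_i$ be any positive semidefinite matrix with
\[
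\theta_0^\ast>\theta_1^\ast>\theta_2^\ast\ge\cdots\ge\theta_d^\ast,
\]
and define $K_1$ by \eqref{eq:Ki}. Then no eigenvalue of $A_1$ is less than
$-K_1$, and the following are equivalent.
\begin{enumerate}
\item $(X,\{R_i\}_{i=0}^d)$ is an association scheme, and it is $Q$-polynomial
with respect to a primitive idempotent $E_1$ such that $G=\alpha J+\beta E_1$ with
$\beta>0$.
\item $-K_1$ is an eigenvalue of $A_1$.
\end{enumerate}
If these conditions hold, then the projection onto the $(-K_1)$-eigenspace of
$A_1$ is the last idempotent of the $Q$-polynomial ordering.
\end{theorem}

Taking $G=|X|E_1$, we see that a symmetric association scheme of class $d\ge2$ is
$Q$-polynomial with respect to $E_1$ if and only if
$\theta_0^\ast>\theta_1^\ast>\theta_2^\ast$ and $-K_1$ is an eigenvalue of $A_1$.
The hypothesis on the partition also holds for the relations $R\cup{}^tR$ of any
non-commutative association scheme, since the powers of $A_1$ are symmetric
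elements of its adjacency algebra.

\begin{remark}\label{rem:earlier}
The $K_i$ are Nozaki's generalization \cite{N} of the ratio of
Larman--Rogers--Seidel \cite{LRS}, and Theorem \ref{thm:KN} for $d=2$ goes back to
Bannai--Bannai \cite{BB}. Nomura--Terwilliger \cite{NT} derived Theorem
\ref{thm:KN}, with all of its equations, from a theorem on nonnegative matrices.
Kurihara \cite{Ku} characterized $Q$-polynomial schemes among spherical
$2$-designs by a different condition, of spectral excess type.

The closest earlier work is that of Hong--Hu--Lv \cite{HHL}. They applied a
theorem of Micchelli--Willoughby \cite{MW} to the matrix of Krein parameters, and
proved $\lambda_{\min}\ge-K_1$ for symmetric association schemes with distinct
$\theta_i^\ast$. For a distance-regular graph and the idempotent of its second
largest eigenvalue, they showed that equality is equivalent to the $Q$-polynomial
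property. Their argument carries over to all symmetric association schemes with
distinct $\theta_i^\ast$, so that case of Theorem \ref{main2} should be credited to
them.

In Theorems \ref{main} and \ref{main2} there are no Krein parameters to work
with. The new step is to compress Hadamard multiplication to the algebra generated
by $A$ alone and to use interlacing. This also improves the bound of \cite{HHL} for
association schemes: the proof of Theorem \ref{main2} shows that $K<K_1$ whenever
$A_1$ has at most $d$ distinct eigenvalues. Partitions by walk vectors are studied
in \cite{FP}.
\end{remark}

In Section \ref{sec:sharp} we disprove three natural strengthenings of these
theorems. In Section \ref{sec:int} we study the integrality of $K_i$ and give the
$P$-polynomial analogue of Theorem \ref{main2}.

\section{Proofs of Theorems \ref{main} and \ref{main2}}

We need two lemmas. The inequality in the first is a case of the
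Micchelli--Willoughby theorem \cite{MW}. For distinct eigenvalues the equality
case is \cite[Lemma 3.2]{HHL}, and we follow the proof given there.

\begin{lemma}\label{lem:path}
Let $B$ be a real symmetric matrix of order $r+1\ge2$ with nonnegative
off-diagonal entries and eigenvalues
$\beta_0>\beta_1>\beta_2\ge\cdots\ge\beta_r$. Let $y,z$ be unit eigenvectors for
$\beta_0,\beta_1$, and suppose that $y$ is positive. Let $\Delta$ be the graph that
joins distinct indices $a,b$ when $B_{ab}>0$. Then for $u\ne v$,
\[
-\frac{z_uz_v}{y_uy_v}\le\prod_{h=2}^r\frac{\beta_0-\beta_h}{\beta_1-\beta_h},
\]
with equality if and only if $\Delta$ is a path with ends $u$ and $v$.
\end{lemma}

\begin{proof}
The restriction of $y$ to any component of $\Delta$ is an eigenvector for the
simple eigenvalue $\beta_0$. Hence $\Delta$ is connected.

For a path $\gamma$ from $u$ to $v$ in $\Delta$, let $c_\gamma>0$ be the product
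of the entries of $B$ along $\gamma$. Let $\phi_\gamma$ be the characteristic
polynomial of the principal submatrix on the vertices outside $\gamma$, with
$\phi_\gamma=1$ if there are none. Expand the cofactor as a sum over permutations,
and group the terms by the cycle through $u$ and $v$. This gives the standard
identity
\[
\adj(tI-B)_{uv}=\sum_\gamma c_\gamma\phi_\gamma(t).
\]
Put $\pi(t)=\prod_{h=2}^r(t-\beta_h)$. The spectral decomposition of $B$ shows
that the left side equals $(\beta_0-\beta_1)\pi(\beta_0)y_uy_v$ at $t=\beta_0$, and
$(\beta_1-\beta_0)\pi(\beta_1)z_uz_v$ at $t=\beta_1$. Therefore
\begin{equation}\label{eq:paths}
(\beta_0-\beta_1)\bigl(\pi(\beta_0)y_uy_v+\pi(\beta_1)z_uz_v\bigr)
=\sum_\gamma c_\gamma\bigl(\phi_\gamma(\beta_0)-\phi_\gamma(\beta_1)\bigr).
\end{equation}

A path through all the vertices contributes $0$ to this sum. For any other path,
let $\nu$ be the largest root of $\phi_\gamma$. We have $\nu<\beta_0$, because no
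eigenvector for $\beta_0$ has a zero entry. The remaining roots are at most
$\beta_1$ by interlacing. If $\nu\ge\beta_1$, then
$\phi_\gamma(\beta_1)\le0<\phi_\gamma(\beta_0)$. If $\nu<\beta_1$, then
$0<\phi_\gamma(\beta_1)<\phi_\gamma(\beta_0)$. In both cases the contribution is
positive.

Since $\pi(\beta_1)>0$, the inequality follows from \eqref{eq:paths}. Equality
holds exactly when a shortest path from $u$ to $v$ contains every vertex, that is,
when $\Delta$ is a path with ends $u$ and $v$.
\end{proof}

For real matrices indexed by $X$, put
$\langle M,N\rangle=\sum_{x,y}M_{xy}N_{xy}$.

\begin{lemma}\label{lem:sign}
Let $X\subset\mathbb{R}^m$ be finite, and let $D=(\|x-y\|^2)_{x,y\in X}$. If $F$
and $F'$ are symmetric idempotent matrices with $FF'=0$, then
$\langle F,D\circ F'\rangle\le0$.
\end{lemma}

\begin{proof}
Let $G$ be the Gram matrix of $X$ and let $\Lambda=G\circ I$. Then
\[
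D\circ F'=\Lambda F'+F'\Lambda-2\,G\circ F'.
\]
The first two terms are orthogonal to $F$, since $FF'=F'F=0$. By the Schur product
theorem $G\circ F'$ is positive semidefinite, so
$\langle F,G\circ F'\rangle\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $n=|X|$, and let $D$ be as in Lemma \ref{lem:sign}. The graph $\Gamma$ is
regular, say of valency $k$. Let $k=\lambda_0>\cdots>\lambda_r=\lambda_{\min}$ be
its distinct eigenvalues, so that $r\ge1$. Let $F_a$ be the projection onto the
$\lambda_a$-eigenspace, and let $f_a$ be its rank. The algebra $\mathcal{D}$ of real
polynomials in $A$ has the orthonormal basis $\{F_a/\sqrt{f_a}\}_{a=0}^r$. Let $B$
be the matrix, in this basis, of the symmetric bilinear form
$-\langle M,D\circ N\rangle$ on $\mathcal{D}$. By Lemma \ref{lem:sign}, the
off-diagonal entries of $B$ are nonnegative. Let $\beta_0\ge\cdots\ge\beta_r$ be its
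eigenvalues.

We first bound the $\beta_h$. Let $\mathcal{D}_i$ consist of the matrices in
$\mathcal{D}$ that vanish on all pairs at squared distance less than $\delta_i$, and
put $\mathcal{D}_{s+1}=0$. The vector $w(x,y)$ represents the linear functional
$M\mapsto M_{xy}$ on $\mathcal{D}$. Hence $\mathcal{D}_{i+1}$ has codimension
$\dim W_i$ in $\mathcal{D}$, and
\begin{equation}\label{eq:mu}
\mu_i=\dim\mathcal{D}_i-\dim\mathcal{D}_{i+1},\qquad
\sum_{i=0}^s\mu_i=\dim\mathcal{D}=r+1.
\end{equation}
Since $\Gamma$ is $1$-walk-regular, $\mu_0=\mu_1=1$. List each $\delta_i$ exactly
$\mu_i$ times, in increasing order, as
\[
0=\tau_0<\delta_1=\tau_1<\tau_2\le\cdots\le\tau_r.
\]
Extend an orthonormal basis of $\mathcal{D}_s$ successively to
$\mathcal{D}_{s-1},\ldots,\mathcal{D}_0$. This gives an orthonormal basis
$M_0,\ldots,M_r$ of $\mathcal{D}$ in which $M_h$ vanishes on all pairs at squared
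distance less than $\tau_h$. Every $M$ in the span of $M_h,\ldots,M_r$ satisfies
$\langle M,D\circ M\rangle\ge\tau_h\langle M,M\rangle$. The Courant--Fischer
theorem therefore yields
\begin{equation}\label{eq:ritz}
\beta_h\le-\tau_h\qquad(0\le h\le r).
\end{equation}

Now $I$ and $A$ lie in $\mathcal{D}$, and $D\circ I=0$, $D\circ A=\delta_1A$.
Their normalized coordinate vectors $y$ and $z$, given by
\[
y_a=\sqrt{f_a/n},\qquad z_a=\lambda_a\sqrt{f_a/(nk)},
\]
are thus eigenvectors of $B$ for $0$ and $-\delta_1$. By \eqref{eq:ritz} we have
$\beta_h<-\delta_1$ for $h\ge2$, so $\beta_0=0$ and $\beta_1=-\delta_1$. Apply Lemma
\ref{lem:path} with $u=0$ and $v=r$, noting that
$z_0z_r/(y_0y_r)=\lambda_{\min}$. Since $t/(t-\delta_1)$ is strictly decreasing for
$t>\delta_1$, we obtain
\begin{equation}\label{eq:chain}
-\lambda_{\min}\le\prod_{h=2}^r\frac{-\beta_h}{-\beta_h-\delta_1}
\le\prod_{h=2}^r\frac{\tau_h}{\tau_h-\delta_1}=K.
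\end{equation}
This proves \eqref{eq:main}.

(2) $\Rightarrow$ (1): Both inequalities in \eqref{eq:chain} are equalities. By
the first, the graph $\Delta$ of $B$ is a path with one end at $0$. Hence $B$ is
irreducible tridiagonal after reordering, and its eigenvalues are distinct. By the
second, $\beta_h=-\tau_h$ for all $h$. So the $\tau_h$ are distinct, and
\[
\sum_{h=0}^r\langle M_h,D\circ M_h\rangle=-\tr B=\sum_{h=0}^r\tau_h.
\]
The $h$-th term on the left is at least $\tau_h$, so it equals $\tau_h$. This means
that $M_h$ is supported on the pairs at squared distance exactly $\tau_h$.

Since $\Gamma$ is connected and regular, $J=nF_0$ lies in $\mathcal{D}$. Expand $J$
in the basis $\{M_h\}$, whose members have disjoint supports. We find that every
$\delta_i$ equals some $\tau_h$, and that the corresponding $M_h$ is a multiple of
the adjacency matrix of the $i$-th distance relation. Hence $r=s$, all $\mu_i$ equal
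$1$, and the distance relations form an association scheme with Bose--Mesner algebra
$\mathcal{D}$.

The primitive idempotents of this scheme are the $F_a$. Rename them
$E_0=F_0,E_1,\ldots,E_s$ along the path $\Delta$. Now $D\in\mathcal{D}$, and $B$
represents Hadamard multiplication by $-D$ on $\mathcal{D}$. Applying this map to
$J$ gives
\begin{equation}\label{eq:D}
-D=\alpha J+\beta E_1,\qquad\beta>0.
\end{equation}
Thus Hadamard multiplication by $E_1$ has the irreducible tridiagonal matrix
$(B-\alpha I)/\beta$, and the ordering $\{E_i\}_{i=0}^s$ is $Q$-polynomial. Since $D$
has zero diagonal, \eqref{eq:D} also shows that $\|x-y\|^2$ is $\beta/2$ times the
squared distance between the columns $x$ and $y$ of $E_1$. This proves (1).

(1) $\Rightarrow$ (2): Let the scheme have class $d$. Its $\theta_i^\ast$ are
distinct. Hence $s=d$, its relations are the distance relations, and $\delta_i$ is
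proportional to $\theta_0^\ast-\theta_i^\ast$. Walk vectors are constant on the
relations, so $\mu_i\le1$ for all $i$. Consequently $K\le K_1$, with equality only
if every $\mu_i$ is $1$. By Theorem \ref{thm:KN}, $-K_1$ is an eigenvalue of $A$, so
\[
-K\le\lambda_{\min}\le-K_1\le-K.
\]
Thus $\lambda_{\min}=-K$ and every $\mu_i$ is $1$. By \eqref{eq:mu}, $\mathcal{D}$ is
the whole Bose--Mesner algebra. In particular $J\in\mathcal{D}$, so $\Gamma$ is
connected.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Realize $G$ as a Gram matrix. Since $\theta_0^\ast>\theta_1^\ast$, this identifies
$X$ with a set of distinct points, and a pair in $R_j$ has squared distance
$2(\theta_0^\ast-\theta_j^\ast)$. The nearest-neighbour graph is $(X,R_1)$. By
hypothesis, walk vectors are constant on each $R_j$, so this graph is
$1$-walk-regular.

Let $n_i$ be the number of relations $R_j$ with squared distance $\delta_i$. Then
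$\mu_i\le n_i$ for all $i$, with equality for $i=0,1$. Hence
\[
K\le\prod_{i=2}^s\left(\frac{\delta_i}{\delta_i-\delta_1}\right)^{n_i}=K_1.
\]
Equality holds if and only if $\mu_i=n_i$ for all $i$. By \eqref{eq:mu}, this happens
exactly when $A_1$ has $d+1$ distinct eigenvalues. Theorem \ref{main} now gives
$\lambda_{\min}\ge-K\ge-K_1$.

(2) $\Rightarrow$ (1): We have $\lambda_{\min}=-K=-K_1$. So the algebra generated by
$A_1$ has dimension $d+1$, and it equals the span of $A_0,\ldots,A_d$. It contains
$J$, so $(X,R_1)$ is connected. By Theorem \ref{main}, the distance relations form a
$Q$-polynomial scheme and $n_i=\mu_i=1$ for all $i$. Hence the distance relations are
the $R_j$. The required form of $G$ follows from \eqref{eq:D}, because
$D=2\theta_0^\ast J-2G$.

(1) $\Rightarrow$ (2): The value of $K_1$ is the same for $G$ and for $|X|E_1$. By
Theorem \ref{thm:KN}, $A_1$ acts as $-K_1$ on the last idempotent.

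Finally, we have seen that under (2) the matrix $A_1$ has $d+1$ distinct eigenvalues.
So it acts as $-K_1$ on no other primitive idempotent.
\end{proof}

\section{Sharpness of the theorems}\label{sec:sharp}

One might hope to replace every exponent $\mu_i$ in \eqref{eq:main} by $1$. The bound
would then be the generalized Larman--Rogers--Seidel ratio of $X$, which depends only
on the set of distances. This is false, even for the spherical embedding of an
association scheme.

\begin{proposition}\label{prop:E8}
There is a symmetric association scheme with a spherical embedding whose
nearest-neighbour graph is a single relation, and for which
\[
\lambda_{\min}=-120,\qquad\prod_{i=2}^s\frac{\delta_i}{\delta_i-\delta_1}\le104.
\]
\end{proposition}

\begin{proof}
Let $X$ be the Weyl group of the root system $\mathsf{E}_8$, regarded as a set of
orthogonal $8\times8$ matrices. Every element is conjugate to its inverse \cite{Ca},
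so the conjugacy class scheme of $X$ is symmetric. The matrix
$E_1=8|X|^{-1}(\tr(x^{-1}y))_{x,y}$ is one of its primitive idempotents. In the
corresponding embedding, squared distances are proportional to $j(x^{-1}y)$, where
$j(g)=8-\tr g\in\{0,1,\ldots,16\}$.

We claim that $0<j(g)\le2$ holds only for reflections, which have $j(g)=2$. The
characteristic polynomial of $g$ is a product of cyclotomic polynomials. A factor of
degree $e$ contributes at least $e-1$ to $j(g)$, and every factor other than $t-1$
contributes at least $1$. So if $j(g)\le2$, then $g$ fixes pointwise a subspace of
codimension at most $4$. Hence $g$ lies in a parabolic subgroup of rank at most $4$
\cite[Section 1.12]{Hu}. This subgroup is either a product of symmetric groups or of
type $\mathsf{D}_4$. In both cases its reflection representation is, up to trivial
summands, given by signed permutation matrices with an even number of minus signs.
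There $j(g)$ is the number of moved coordinates plus twice the number of diagonal
entries $-1$. Thus $0<j(g)\le2$ forces $g$ to be a signed transposition with an even
number of minus signs, which is a reflection. This proves the claim.

In particular $j\ne1$. Since $-I\in X$, also $j\ne15$. Therefore
\[
\prod_{i=2}^s\frac{\delta_i}{\delta_i-\delta_1}
\le\frac{16}{14}\prod_{j=3}^{14}\frac{j}{j-2}=104.
\]
The nearest-neighbour graph is the Cayley graph on the $120$ reflections, which form
one conjugacy class. The determinant is an eigenvector of this graph with eigenvalue
$-120$.
\end{proof}

Next, the equation for $i=1$ cannot be replaced by any other equation of Theorem
\ref{thm:KN}.

\begin{proposition}\label{prop:index}
For each $i\ge2$ there is a symmetric association scheme with
$\theta_0^\ast>\cdots>\theta_d^\ast$ that satisfies $K_i=-p_i(l)$ for some $l\ge2$, but
is not $Q$-polynomial with respect to $E_1$.
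\end{proposition}

\begin{proof}
Let $\mathfrak{Y}$ be a scheme of class $e\ge2$ on a set $Y$, with adjacency matrices
$S_0,\ldots,S_e$ and $Q$-polynomial ordering $F_0,\ldots,F_e$. Suppose that $F_1$ has
no zero entry. On two copies of $Y$, take the wreath product scheme of class $d=e+1$.
Its adjacency matrices are the $I_2\otimes S_j$ and $S=(J_2-I_2)\otimes J$. Its
primitive idempotents are $E_0$, the matrices $E_j=I_2\otimes F_j$ $(1\le j\le e)$,
and $E_d=(I_2-\frac12J_2)\otimes F_0$.

Up to a common factor, the $\theta_j^\ast$ are those of $\mathfrak{Y}$ together with
$0$, which belongs to $S$. They are therefore distinct. Both $E_2$ and $E_d$ occur in
$E_1\circ E_1$, so the scheme is not $Q$-polynomial with respect to $E_1$. On $E_d$,
the matrix $I_2\otimes S_j$ acts as its valency, and $S$ acts as $-|Y|$. We take
$l=d$ and choose $\mathfrak{Y}$ as follows.

For $i=2$, let $\mathfrak{Y}$ be the Hamming scheme $H(3,4)$. The $\theta_j^\ast$ are
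proportional to $9,5,1,0,-3$. Hence $K_2=(-1)\cdot9\cdot3=-27$, while
$p_2(d)=k_2=27$.

For odd $i\ge3$, let $\mathfrak{Y}$ be the regular $v$-gon with $v=4i-3$. Exactly $i-1$
of the numbers $c_j=\cos(2\pi j/v)$, $1\le j\le e=(v-1)/2$, are positive. So $A_i=S$.
The identities $\prod_{j=1}^e(2-2c_j)=v$ and $\prod_{j=1}^e|2c_j|=1$ give
\[
K_i=\prod_{j=1}^e\frac{1-c_j}{-c_j}=(-1)^{i-1}v=v=-p_i(d).
\]

For even $i\ge4$, let $\mathfrak{Y}$ be the regular $(2i-2)$-gon. Then $d=i$, and the
$\theta_j^\ast$ are symmetric about $0$. Hence $K_d=(-1)^{d-1}=-1$, while
$p_d(d)=k_d=1$.
\end{proof}

\begin{remark}
Finally, $1$-walk-regularity cannot be dropped from Theorem \ref{main}. For three
equally spaced points on a line, $K=1$ and $\lambda_{\min}=-\sqrt2$, so
\eqref{eq:main} fails. The triangular prism with all edges of equal length is
vertex-transitive and has $(\mu_0,\mu_1,\mu_2)=(1,2,1)$ and $\lambda_{\min}=-2=-K$. Its
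distance relations do not form an association scheme, since its graph has four
distinct eigenvalues.
\end{remark}

\section{Integrality of $K_i$}\label{sec:int}

Throughout the discussion of integrality, $\mathfrak{X}$ has class $d\ge2$ and
$Q$-polynomial ordering $\{E_i\}_{i=0}^d$. Thus each $K_i=-p_i(d)$ is an algebraic
integer. It is shown in \cite{KN} that all $K_i$ are integers if $m_1>2$ and
$m_t\ne m_{d-t+1}$ for some odd $t\le d/2$. We give conditions that do not compare
multiplicities. The scheme is {\it $Q$-bipartite} if $q_{1j}^j=0$ for all $j$. We use
two known results.

\begin{theorem}[Suzuki \cite{Su}, Ma--Wang \cite{MaW}]\label{thm:Su}
If $m_1>2$, then $\mathfrak{X}$ has at most one further $Q$-polynomial ordering. The
possibilities for it are
\begin{enumerate}
\item[\rm(I)] $E_0,E_2,E_4,E_6,\ldots,E_5,E_3,E_1$;
\item[\rm(II)] $E_0,E_d,E_1,E_{d-1},E_2,E_{d-2},\ldots$;
\item[\rm(III)] $E_0,E_d,E_2,E_{d-2},E_4,\ldots,E_3,E_{d-1},E_1$;
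\item[\rm(IV)] $E_0,E_{d-1},E_2,E_{d-3},E_4,\ldots,E_{d-2},E_1,E_d$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Dickie \cite{Di}; see also \cite{Ma}]\label{thm:Di}
If $q_{1j}^j=0$ for some $j$ with $0<j<d$, then $q_{11}^1=0$.
\end{theorem}

The use of Galois conjugation below follows \cite{MaWi,KN}.

\begin{proposition}\label{prop:int}
\begin{enumerate}
\item If $K_1$ is rational, then every $K_i$ is an integer.
\item Let $m_1>2$ and $d\ge5$. Then every $K_i^2$ is an integer. If some $K_i$ is
irrational, then either $\mathfrak{X}$ is $Q$-bipartite with $d$ odd, or
$d\equiv0,1\pmod4$.
\end{enumerate}
In particular, every $K_i$ is an integer when $m_1>2$ and $d=6,10,14,\ldots$.
\end{proposition}

\begin{proof}
(1) By Theorem \ref{main2}, $E_d$ is the projection onto the $(-K_1)$-eigenspace of the
integer matrix $A_1$. If $K_1$ is rational, then so is $E_d$, and hence so is every
$p_i(d)$.

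(2) We may assume that some $K_i$ is irrational. Let $\sigma$ be any automorphism of
the field generated by the $p_i(j)$ that moves some $K_i$. Acting entrywise, $\sigma$
permutes the primitive idempotents and the $Q$-polynomial orderings, and
$E_d^\sigma\ne E_d$. There are at most two such orderings, so $\sigma^2$ fixes every
$E_j$. The permutations (I) and (II) are not involutions, and (IV) fixes $E_d$. Hence
$\{E_j^\sigma\}_{j=0}^d$ is the ordering (III). In particular $\sigma$ exchanges $E_1$
and $E_d$, and fixes $E_2$.

Since $d>4$, we have $q_{d2}^2=0$. Applying $\sigma$ gives $q_{12}^2=0$, so
$q_{11}^1=0$ by Theorem \ref{thm:Di}. The expansion of $E_1\circ E_1$ now reads
\[
(\theta_i^\ast)^2=m_1+\frac{m_1(m_1-1)}{m_2}\,q_2(i),
\]
and the right side is fixed by $\sigma$. Thus
$q_d(i)=\sigma(\theta_i^\ast)=\varepsilon_i\theta_i^\ast$ with $\varepsilon_i=\pm1$.
For $i\ge1$ we get
\begin{equation}\label{eq:eps}
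K_i=-p_i(d)=-\frac{k_iq_d(i)}{m_d}=-\frac{\varepsilon_ik_i\theta_i^\ast}{m_1}.
\end{equation}
So $\sigma$ fixes $K_i^2$. As $\sigma$ was arbitrary, $K_i^2$ is rational, and hence an
integer.

By \eqref{eq:Ki}, $K_i$ is nonzero with sign $(-1)^{i-1}$. So \eqref{eq:eps} and
$\varepsilon_0=1$ give $\theta_i^\ast\ne0$ and
$\varepsilon_i=(-1)^i\operatorname{sgn}\theta_i^\ast$ for all $i$. Put
$S_\pm=\{i\mid\varepsilon_i=\pm1\}$. The signs $\varepsilon_i$ alternate on the positive
$\theta_i^\ast$, and again on the negative ones. Therefore
\begin{equation}\label{eq:two}
|S_+|-|S_-|\le2.
\end{equation}

For $h\le d-1$, the idempotent $E_d$ does not occur in the $h$-th Hadamard power of
$E_1$. That is, $\sum_ik_iq_d(i)(\theta_i^\ast)^h=0$. For even $h$, add and subtract
this equation and its image under $\sigma$. We obtain
\[
\sum_{i\in S_+}k_i(\theta_i^\ast)^{h+1}=\sum_{i\in S_-}k_i(\theta_i^\ast)^{h+1}=0
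\qquad(h\text{ even},\ 0\le h\le d-1).
\]
There are $\lceil d/2\rceil$ such values of $h$. Let $S$ be $S_+$ or $S_-$, and suppose
that $|S|\le\lceil d/2\rceil$. Group the terms by $|\theta_i^\ast|$. The Vandermonde
determinant in the distinct numbers $(\theta_i^\ast)^2$ is nonzero, so the set
$\{\theta_i^\ast\mid i\in S\}$ is closed under negation.

If $|S_+|\le\lceil d/2\rceil$, it follows that $-m_1$ is one of the $\theta_i^\ast$. The
$\theta_i^\ast$ are the eigenvalues of the nonnegative irreducible matrix $(q_{1j}^k)$,
whose spectral radius is $m_1$. By the Perron--Frobenius theorem, this matrix has zero
diagonal and its spectrum is symmetric about $0$. So $\mathfrak{X}$ is $Q$-bipartite, and
$d$ is odd because no $\theta_i^\ast$ vanishes.

Otherwise $|S_-|\le\lfloor d/2\rfloor<|S_+|$, so $|S_-|$ is even. By \eqref{eq:two}, $d$
equals $2|S_-|$ or $2|S_-|+1$. Hence $d\equiv0,1\pmod4$.
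\end{proof}

The first alternative in (2) does occur. For every odd $d\ge5$,
Moorhouse--Williford \cite{MoW} constructed $Q$-bipartite schemes, other than polygons,
with irrational eigenvalues. In such a scheme the Hadamard powers of $E_2$ and $E_{d-1}$
involve only idempotents of even index. By Theorem \ref{thm:Su}, a nontrivial Galois
automorphism must therefore send $E_1$ to $E_d$, and so $K_1$ is irrational. We have not
been able to decide whether irrational $K_i$ occur for $m_1>2$, $d\ge5$ and $\mathfrak{X}$
not $Q$-bipartite.

We close with the $P$-polynomial analogue of Theorem \ref{main2}. It strengthens the
$P$-polynomial criterion of \cite{KN2,NT} in the same way.

\begin{theorem}
Let $E_0=|X|^{-1}J,E_1,\ldots,E_d$ $(d\ge2)$ be nonzero real symmetric idempotents with
sum $I$, whose span contains every Hadamard power of $E_1$. Let
$A=\sum_{j=0}^d\theta_jE_j$ be the adjacency matrix of a graph on $X$, with
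$\theta_0>\theta_1>\theta_2\ge\cdots\ge\theta_d$. Then every entry of $|X|E_1$ is at least
\[
-\prod_{j=2}^d\frac{\theta_0-\theta_j}{\theta_1-\theta_j}.
\]
Some entry equals this number if and only if the graph is distance-regular of diameter
$d$.
\end{theorem}

\begin{proof}
Put $n=|X|$ and $m_1=\tr E_1$. Write $E_1=\sum_{a=0}^rc_aN_a$, where the $c_a$ are
distinct and the $N_a$ are nonzero $0$--$1$ matrices with sum $J$. The span
$\mathcal{N}$ of the $N_a$ is the span of the Hadamard powers of $E_1$. So it lies in the
span of the $E_j$, and $r\le d$. The row sums of $E_1\circ E_1$ are constant, and they are
the diagonal entries of $E_1$. We may thus assume that $N_0$ contains the diagonal and
that $c_0=m_1/n$.

Let $B$ be the matrix of the form $\langle M,AN\rangle$ on $\mathcal{N}$ in the basis
$\{N_a/\|N_a\|\}$. It is symmetric and nonnegative, and its eigenvalues satisfy
$\beta_h\le\theta_h$ by interlacing. The matrices $J$ and $E_1$ give unit eigenvectors
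$y_a=\|N_a\|/n$ and $z_a=c_a\|N_a\|/\sqrt{m_1}$ for $\beta_0=\theta_0$ and
$\beta_1=\theta_1$. For $v\ne0$, Lemma \ref{lem:path} gives
\[
-nc_v\le\prod_{h=2}^r\frac{\theta_0-\beta_h}{\theta_1-\beta_h}
\le\prod_{j=2}^d\frac{\theta_0-\theta_j}{\theta_1-\theta_j}.
\]

Suppose that equality holds. Then $r=d$, and the graph of $B$ is a path with one end at
$0$. Hence $\mathcal{N}$ is the span of the $E_j$, so $N_0=I$ and the $N_a$ form an
association scheme. Number the $N_a$ along the path. Then $A=AN_0=N_1$, and multiplication
by $A$ is irreducible tridiagonal. So the graph is distance-regular of diameter $d$.

Conversely, suppose that $x$ and $y$ are at distance $d$, and put
$\pi(t)=\prod_{j=2}^d(t-\theta_j)$. The $(x,y)$-entry of
$\pi(A)=\pi(\theta_0)E_0+\pi(\theta_1)E_1$ is zero, which gives equality.
\end{proof}

\end{document}
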